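# Rootlets and intersections of Borel-stable abelian subspaces in graded Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panyushev proved that the rootlet of the intersection of two abelian ideals of a Borel subalgebra is the join of their rootlets. We extend this theorem to every standard $\mathbb Z$-grading of every symmetrizable Kac–Moody algebra. This includes all symmetric spaces and all periodic gradings of simple Lie algebras. We also compute the intersection itself, not only its rootlet, which strengthens the theorem in its original setting. The part of Panyushev's theorem about maximal elements can fail in general, and we determine exactly when it holds.

## 1. Known results

Let $\mathfrak b$ be a Borel subalgebra of a complex simple Lie algebra $\mathfrak g$, and let $\Phi_l^+$ be the set of long positive roots. Peterson encoded the abelian ideals of $\mathfrak b$ by elements of the affine Weyl group [Ko]. Panyushev [P1] attached to each nonzero abelian ideal a *rootlet* $\mu\in\Phi_l^+$. The ideals with rootlet $\mu$ form an interval $[I(\mu)_{\min},I(\mu)_{\max}]$. We improve the following theorem.

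**Theorem P** ([P2, Theorem 0.1]). *Any $\mu,\mu'\in\Phi_l^+$ have a join $\mu\vee\mu'$ in $\Phi_l^+$.*

1. *If $I,I'$ have rootlets $\mu,\mu'$, then $I\cap I'$ has rootlet $\mu\vee\mu'$.*
2. *One has $I(\mu)_{\min}\cap I(\mu')_{\min}=I(\mu\vee\mu')_{\min}$, and likewise for $\max$. Every ideal with rootlet $\mu\vee\mu'$ is an intersection as in (1).*

Suter [Su] and Cellini–Papi [CP] described individual fibres of the rootlet map by coset posets and obtained dimension formulas. The paper [CP] also refines the partition by the translation part of the Weyl group element, and writes that translation as an orthogonal sum of coroots. The sequel [P3] treats meets of positive roots and unions of maximal abelian ideals.

For $\mathbb Z/2$-gradings, the Weyl group encoding is due to Cellini, Möseneder Frajria and Papi [CMP]. With Pasquali [CMPP], they studied analogues of the fibres over *simple* roots and classified the maximal subspaces. I know of no version of Theorem P for these or for more general gradings.

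## 2. New results

### Setting

Let $A=(a_{ij})$ be a symmetrizable generalized Cartan matrix with Dynkin diagram $\Gamma$. Let $L$ be its Kac–Moody algebra, with Cartan subalgebra $\mathfrak h$, Weyl group $W$ and invariant form $(\ ,\ )$, as in [Ka]. Thus $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. On the root and coroot lattices, $\le$, $\min$ and $\max$ are taken coefficientwise, and $\operatorname{ht}$ is the sum of the coefficients.

Fix $h\in\mathfrak h$ with all $\langle\alpha_i,h\rangle\in\mathbb Z_{\ge0}$, and put $\deg\gamma=\langle\gamma,h\rangle$. This gives a *standard grading* $L=\bigoplus_k L(k)$. Let $\mathfrak b_0$ be the sum of $\mathfrak h$ and the positive root spaces of degree $0$.

Let $\mathrm{Ab}$ be the poset of finite-dimensional $\mathfrak b_0$-stable abelian subspaces of $L(-1)$. Finite dimensionality is in fact automatic (Section 7). There are two main examples.

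* **The adjoint case.** Here $L$ is the untwisted affine algebra of $\mathfrak g$. The root $\alpha_0=\delta-\theta$ has degree $1$, and the other simple roots have degree $0$. Then $\mathrm{Ab}$ is the poset of abelian ideals of $\mathfrak b$.
* **Periodic gradings.** By [Ka, Chapter 8], a $\mathbb Z/m$-grading of $\mathfrak g$ lifts to a standard grading of an affine algebra. Then $\mathrm{Ab}$ consists of the abelian subspaces of $\mathfrak g_{-1}$ stable under a Borel subalgebra of $\mathfrak g_0$.

Section 7 reduces every standard grading to the following situation, in which we state the theorems:

> One simple root $\alpha=\alpha_0$ has degree $1$, and all others have degree $0$.

Put $N(w)=\{\gamma>0:w\gamma<0\}$. By Lemma 1 below, each $\mathfrak a\in\mathrm{Ab}$ equals $\bigoplus_{\gamma\in N(w_{\mathfrak a})}L_{-\gamma}$ for a unique $w_{\mathfrak a}\in W$. For $\mathfrak a\neq0$ define the **rootlet**
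$$\operatorname{rt}(\mathfrak a)=-w_{\mathfrak a}(\alpha).$$
Write $\mathrm{Ab}_\beta$ for the fibre over $\beta$. In the adjoint case, Panyushev's rootlet is $\delta-\operatorname{rt}(\mathfrak a)$, so his joins become our meets.

An **ascent** of a real root $\beta$ is a node $i\ne0$ with $\langle\alpha_i,\beta^\vee\rangle=-1$. Let $R$ be the set of roots obtained from $\alpha$ by repeatedly reflecting in ascents, including $\alpha$ itself.

For $\beta\in R$, let $S(\beta)$ be the connected component of the node $0$ in
$$\{i:(\alpha_i,\beta)=0,\ |\alpha_i|\le|\alpha|\}.$$
It is empty if $(\alpha,\beta)\neq0$. Let $\mathfrak p(\beta)$ be the sum of the $L_{-\gamma}$ with $\deg\gamma=1$ and $\operatorname{supp}\gamma\subset S(\beta)$.

### Statements

**Theorem A (intersection theorem).**

1. *The rootlet map has image $R$, and $(R,\le)$ is a meet-semilattice. One obtains $\beta\wedge\beta'$ from $\alpha$ by reflecting in ascents, in any order, as long as the result stays below $\beta$ and $\beta'$.*
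2. *If $S(\beta)\neq\emptyset$, it is of finite type, and $\mathfrak p(\beta)$ is the abelian nilradical of a parabolic subalgebra of the corresponding simple Lie algebra.*
3. *There is an explicit "tail" map $\operatorname{tl}$ such that $\mathfrak a\mapsto(\operatorname{rt}\mathfrak a,\operatorname{tl}\mathfrak a)$ is a poset isomorphism from $\mathrm{Ab}\setminus\{0\}$ onto*
$$\{(\beta,\mathfrak c):\beta\in R,\ \mathfrak c\text{ a }\mathfrak b_0\text{-submodule of }\mathfrak p(\beta)\}$$
*with the product order. Moreover $\dim\mathfrak a=\operatorname{ht}\beta^\vee+\dim\mathfrak c$. In particular, $\mathrm{Ab}_\beta$ is an interval $[\mathfrak a_{\min}(\beta),\mathfrak a_{\max}(\beta)]$.*
4. *Let $\mathfrak a\in\mathrm{Ab}_\beta$, $\mathfrak a'\in\mathrm{Ab}_{\beta'}$ and $\nu=\beta\wedge\beta'$. Then*
$$\operatorname{rt}(\mathfrak a\cap\mathfrak a')=\nu,\qquad \operatorname{tl}(\mathfrak a\cap\mathfrak a')=\operatorname{tl}\mathfrak a\cap\operatorname{tl}\mathfrak a'\cap\mathfrak p(\nu).$$
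5. *One has $\mathfrak a_{\min}(\beta)\cap\mathfrak a_{\min}(\beta')=\mathfrak a_{\min}(\nu)$. A member of $\mathrm{Ab}_\nu$ is an intersection as in (4) if and only if its tail lies in $\mathfrak p(\beta)\cap\mathfrak p(\beta')$.*

**Theorem B (exact range of Theorem P(2)).** *The following are equivalent.*

* (a) *For all $\beta,\beta'\in R$, one has $\mathfrak a_{\max}(\beta)\cap\mathfrak a_{\max}(\beta')=\mathfrak a_{\max}(\beta\wedge\beta')$.*
* (b) *For all $\beta,\beta'\in R$, every member of $\mathrm{Ab}_{\beta\wedge\beta'}$ is the intersection of a member of $\mathrm{Ab}_\beta$ and a member of $\mathrm{Ab}_{\beta'}$.*
* (c) *No $\beta\in R$ has an ascent adjacent to $S(\beta)$.*

*These conditions hold in the adjoint case. If $A$ is symmetric, they are also equivalent to:*

* (d) *$\Gamma$ has no full subdiagram of type $D_n$ $(n\ge4)$, $E_6$, $E_7$ or $E_8$ in which $\alpha$ is the simple root not orthogonal to the highest root.*

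Put $\operatorname{rt}0=0$, $\operatorname{tl}0=0$, $S(0)=\emptyset$ and $0\wedge\beta=0$. Define the **Frobenius coordinates** of $\mathfrak a$ by
$$\beta_k(\mathfrak a)=\operatorname{rt}(\operatorname{tl}^{k-1}\mathfrak a),\qquad k\ge1.$$
The name comes from $\mathfrak{sl}_n$, where abelian ideals are Young diagrams and the $\beta_k$ record the diagonal hooks.

**Theorem C (intersections in all coordinates).**

1. *The Frobenius coordinates identify $\mathrm{Ab}$ with the poset of sequences $(\beta_1,\dots,\beta_d,0,0,\dots)$, where $d\ge0$, $\beta_k\in R$ and $\operatorname{supp}\beta_{k+1}\subset S(\beta_k)$, ordered termwise. Moreover*
$$h-w_{\mathfrak a}h=\sum_k\beta_k^\vee,\qquad \dim\mathfrak a=\sum_k\operatorname{ht}\beta_k^\vee.$$
2. *Let $\mathfrak a$, $\mathfrak a'$, $\mathfrak a\cap\mathfrak a'$ have coordinates $\beta_k,\beta'_k,\nu_k$. Then $\nu_1=\beta_1\wedge\beta_1'$, and $\nu_{k+1}$ is the greatest element of*
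$$\{\gamma\in R\cup\{0\}:\gamma\le\beta_{k+1},\ \gamma\le\beta'_{k+1},\ \operatorname{supp}\gamma\subset S(\nu_k)\}.$$
*Hence, for every $k$, the partition of $\mathrm{Ab}$ by $(\beta_1,\dots,\beta_k)$ is compatible with intersections.*
3. *If $[\mathfrak a,\mathfrak a']=0$, then for all $k$,*
$$\beta_k(\mathfrak a\cap\mathfrak a')=\min(\beta_k,\beta_k'),\qquad \beta_k(\mathfrak a+\mathfrak a')=\max(\beta_k,\beta_k').$$

**Corollary D.** *The maximal members of $\mathrm{Ab}$ are the $\mathfrak a_{\max}(\beta)$ for which every ascent of $\beta$ is adjacent to $S(\beta)$. Their dimensions are $\operatorname{ht}\beta^\vee+\dim\mathfrak p(\beta)$.*

Theorem P is the adjoint case of A(1), the first formula of A(4), A(5) and B(a),(b). Even in that case, the second formula of A(4) and Theorem C go further. They make Panyushev's partition the first in a chain of partitions, all compatible with intersections, that ends in singletons.

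## 3. Minuscule elements

In this section the standard grading is arbitrary. Let $M$ be the set of $w\in W$ such that every root of $N(w)$ has degree $1$. Order $M$ by inclusion of the sets $N(w)$, which is the weak order. For $w\in M$ put $\mathfrak a_w=\bigoplus_{\gamma\in N(w)}L_{-\gamma}$. The first lemma extends the correspondences of [Ko] and [CMP].

**Lemma 1.** *The map $w\mapsto\mathfrak a_w$ is a poset isomorphism $M\to\mathrm{Ab}$.*

*Proof.* Let $w\in M$. A root that is a sum of two elements of $N(w)$ would lie in $N(w)$ and have degree $2$. So $\mathfrak a_w$ is abelian.

Let $\gamma\in N(w)$, and let $\eta$ be a positive root of degree $0$. Then $w\eta>0$. If $\gamma-\eta$ is a root, it has degree $1$ and is sent to a negative root, so it lies in $N(w)$. Thus $\mathfrak a_w\in\mathrm{Ab}$. Since $N(w)$ determines $w$, only surjectivity remains.

Let $0\ne\mathfrak a\in\mathrm{Ab}$. Choose $0\neq e\in\mathfrak a\cap L_{-\gamma}$ with $\operatorname{ht}\gamma$ maximal, and an $\mathfrak h$-stable complement of $\mathbb Ce$ in $\mathfrak a$. By maximality this complement is $\mathfrak b_0$-stable. By induction on the dimension it equals some $\mathfrak a_w$. As $e\notin\mathfrak a_w$, we have $w\gamma>0$.

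Suppose $w\gamma$ is not simple. Then $L_{w\gamma}$ is spanned by brackets of positive root vectors. Apply an automorphism of $L$ lifting $w^{-1}$. It follows that $L_\gamma$ is spanned by brackets $[x,y]$ with
$$x\in L_\eta,\quad y\in L_\zeta,\quad \eta+\zeta=\gamma,\quad w\eta>0,\quad w\zeta>0.$$
Choose one with $([x,y],e)\ne0$. By invariance of the form, $[x,e]$ and $[y,e]$ are both nonzero. Since $\deg\eta+\deg\zeta=1$, we may assume $\deg\eta\le0$.

* If $\eta<0$, then $-\eta\in N(w)$. So $x\in\mathfrak a$ and $[x,e]=0$, a contradiction.
* If $\eta>0$, then $x\in\mathfrak b_0$. So $[x,e]$ is a nonzero vector of $\mathfrak a$ of weight $-\zeta\neq-\gamma$. Hence $\zeta\in N(w)$, contradicting $w\zeta>0$.

Therefore $w\gamma=\alpha_i$ for some $i$. Then $L_{-\gamma}=\mathbb Ce$ and $N(s_iw)=N(w)\cup\{\gamma\}$, so $\mathfrak a=\mathfrak a_{s_iw}$. ∎

The elements of $M$ are Peterson's $h$-minuscule elements for the dual root system. We use their description by the numbers game, following Proctor [Pr] and Stembridge [St]. Lemmas 2 and 3 are elementary facts of that theory, and we include proofs.

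Call a word $(i_1,\dots,i_l)$ **legal** if
$$\langle\alpha_{i_r},\,h-\alpha_{i_1}^\vee-\dots-\alpha_{i_{r-1}}^\vee\rangle=1\qquad(1\le r\le l).$$
It represents $w=s_{i_l}\cdots s_{i_1}$. Legality says exactly that all the roots $\gamma_r=s_{i_1}\cdots s_{i_{r-1}}\alpha_{i_r}$ have degree $1$. These roots are then positive, so the word is reduced and $N(w)=\{\gamma_1,\dots,\gamma_l\}$.

Thus the legal words are precisely the reduced words of the elements of $M$. Also, $w\le w'$ if and only if a legal word for $w$ extends to one for $w'$.

Define the **content** of $w\in M$ by
$$\kappa(w)=h-wh=\alpha_{i_1}^\vee+\dots+\alpha_{i_l}^\vee,$$
so that $\dim\mathfrak a_w=\operatorname{ht}\kappa(w)$. Let $\operatorname{supp}w$ be the set of letters used. It is also the union of the supports of the $\gamma_r$. Say that $i$ is *legal after $w$* if $\langle\alpha_i,wh\rangle=1$.

Playing a letter $j\ne i$ increases $\langle\alpha_i,\cdot\rangle$ by $|a_{ji}|$. This gives the following observation.

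> $(\ast)$ Suppose $i$ is legal after an initial segment of a legal word and occurs later in that word. Then no letter between that segment and the next occurrence of $i$ is adjacent to $i$.

**Lemma 2.** *Let $w,w'\in M$.*

1. *$w\le w'$ if and only if $\kappa(w)\le\kappa(w')$.*
2. *If $w,w'\le w''\in M$, then some $z\in M$ has content $\max(\kappa(w),\kappa(w'))$.*

*Proof.* We use induction on $\ell(w)$. The case $w=1$ is trivial, so write $w=s_iv$ with $v<w$.

(1) Necessity is clear. Suppose $\kappa(w)\le\kappa(w')$. By induction $v\le w'$. Extend a legal word for $v$ to one for $w'$. The letter $i$ occurs in the extension. By $(\ast)$, its first occurrence can be moved to the start of the extension. Hence $w\le w'$.

(2) By induction, choose $z$ with content $\max(\kappa(v),\kappa(w'))$. By (1), $v\le z\le w''$. If the $i$-coefficient of $\kappa(w')$ exceeds that of $\kappa(v)$, then $z$ works.

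Otherwise, take a legal word for $w''$ passing through $v$ and $z$. The letter $i$ does not occur between $v$ and $z$. It does occur after $v$, because $\kappa(w)\le\kappa(w'')$. By $(\ast)$, $i$ is legal after $z$, and $s_iz$ works. ∎

**Lemma 3.** *For $w\in M$, the subdiagram $\operatorname{supp}w$ is a forest. Each component contains exactly one node $p$ of positive degree. This node has degree $1$, and $|\alpha_j|\le|\alpha_p|$ throughout the component. If $A$ is symmetric, all edges of $\operatorname{supp}w$ are simple.*

*Proof.* If a letter $j$ first occurs at position $r$ of a legal word, then
$$1=\deg\alpha_j+\sum_{q<r}|a_{i_qj}|.$$
There are two possibilities.

* $\deg\alpha_j=1$, and no earlier letter is adjacent to $j$.
* $\deg\alpha_j=0$, and exactly one earlier letter $i$ is adjacent to $j$, with $a_{ij}=-1$. Then $|\alpha_j|^2/|\alpha_i|^2=a_{ij}/a_{ji}\le1$.

So the support is built by adding isolated nodes of degree $1$ and leaves of degree $0$. All assertions follow. ∎

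## 4. Factorisation

From now until Section 7, $\alpha=\alpha_0$ has degree $1$ and the other simple roots have degree $0$. Every nonempty legal word begins with $0$, so $\alpha\in N(w)$ for all $w\in M\setminus\{1\}$.

If $i$ is an ascent of $\beta$, then $(s_i\beta)^\vee=\beta^\vee+\alpha_i^\vee$. Hence a word $(0,i_2,\dots,i_l)$ with all $i_r\ne0$ is legal exactly when $i_2,\dots,i_l$ are successive ascents starting from $\alpha$. If they lead to $\beta\in R$, the word represents an element $w_\beta$ with
$$\kappa(w_\beta)=\beta^\vee,\qquad -w_\beta\alpha=\beta.$$
By Lemma 2(1), $w_\beta$ depends only on $\beta$. The $w_\beta$ are exactly the elements of $M$ whose content has $\alpha^\vee$-coefficient $1$.

All roots in $R$ have the same length. So passing from $\beta$ to $\beta^\vee$ rescales each coefficient by a positive constant independent of $\beta$. By Lemma 2(1),
$$\beta\le\beta'\iff w_\beta\le w_{\beta'}\iff\beta'\text{ is reached from }\beta\text{ by successive ascents}.\tag{1}$$

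Write $u\perp\beta$ if $(\alpha_i,\beta)=0$ for every $i\in\operatorname{supp}u$.

**Proposition 4.** *The map $(\beta,u)\mapsto uw_\beta$ is a poset isomorphism*
$$\{(\beta,u)\in R\times M:u\perp\beta\}\longrightarrow M\setminus\{1\},$$
*where the left side has the product order. If $w=uw_\beta$, then $-w\alpha=\beta$ and $\kappa(w)=\beta^\vee+\kappa(u)$.*

*Proof.* Let $u\perp\beta$. For $i\in\operatorname{supp}u$ we have $\langle\alpha_i,h-\beta^\vee\rangle=\langle\alpha_i,h\rangle$. So a legal word for $w_\beta$ followed by one for $u$ is legal. This gives $uw_\beta\in M$ and the content formula. Also $-uw_\beta\alpha=u\beta=\beta$, so the map is injective.

Now let $w=uw_\beta$, and let $i$ be legal after $w$. Put $\gamma=w^{-1}\alpha_i$ and
$$y=\langle\gamma,\alpha^\vee\rangle=-\langle\alpha_i,\beta^\vee\rangle.$$
Both $\gamma$ and $\alpha$ lie in $N(s_iw)$. If $y<0$, the root $s_0\gamma=\gamma+|y|\alpha$ would lie in $N(s_iw)$ and have degree at least $2$. Hence $y\ge0$. The legality of $i$ reads
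$$1=y+\langle\alpha_i,h\rangle-\langle\alpha_i,\kappa(u)\rangle.\tag{2}$$

*Case I: $y=0$.* By (2), $i$ is legal after $u$. Also $s_iu\perp\beta$. So $s_iw$ is the image of $(\beta,s_iu)$.

*Case II: $y>0$.* Then $i\notin\operatorname{supp}u$, so $-\langle\alpha_i,\kappa(u)\rangle\ge0$. By (2), we get $y=1$, $i\ne0$, and $i$ is not adjacent to $\operatorname{supp}u$. Thus $i$ is an ascent of $\beta$, $s_i$ commutes with $u$, and $u\perp s_i\beta$. So $s_iw$ is the image of $(s_i\beta,u)$.

Starting from $s_0=w_\alpha$, induction on length proves surjectivity. In both cases the pair increases, so the inverse map preserves order. The map itself preserves order by the content formula and Lemma 2(1). ∎

The next lemma shows that the fibres are always of finite type, even when $L$ is of indefinite type.

**Lemma 5.** *Let $\beta\in R$ and $S=S(\beta)\neq\emptyset$. Then $S\subsetneq\operatorname{supp}\beta$, the diagram $S$ is of finite type, and $\alpha$ has coefficient $1$ in its highest root $\theta_S$.*

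*Proof.* A node outside $\operatorname{supp}\beta$ and adjacent to it is not orthogonal to $\beta$. Since $S$ is connected and contains $0$, it follows that $S\subset\operatorname{supp}\beta$. The inclusion is strict because $(\beta,\beta)>0$.

Let $c$ be the part of $\beta^\vee$ supported on $S$. Its coefficients on $S$ are positive, and its $\alpha^\vee$-coefficient is $1$. For $i\in S$,
$$\langle\alpha_i,c\rangle=-\langle\alpha_i,\beta^\vee-c\rangle\ge0.$$
At least one of these inequalities is strict, since $\operatorname{supp}\beta$ is connected. By [Ka, Theorem 4.3], an indecomposable generalized Cartan matrix $B$ is of finite type if some positive vector $v$ satisfies $Bv\ge0$ and $Bv\ne0$. Transposition preserves the type. So $S$ is of finite type.

By the definition of $S$, the root $\alpha$ is long in $S$. Suppose $\gamma\ne\theta_S$ is a long positive root of $S$ with $\gamma^\vee\le c$. It is not dominant, so $\langle\alpha_i,\gamma^\vee\rangle=-1$ for some $i\in S$. Then $\langle\alpha_i,c-\gamma^\vee\rangle>0$, which forces $\alpha_i^\vee$ to occur in $c-\gamma^\vee$. Thus $(s_i\gamma)^\vee=\gamma^\vee+\alpha_i^\vee\le c$.

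Starting at $\gamma=\alpha$ and repeating, we obtain $\theta_S^\vee\le c$. Since $|\theta_S|=|\alpha|$, the coefficient of $\alpha$ in $\theta_S$ is $1$. ∎

## 5. Proofs of Theorems A and C and Corollary D

**Proof of Theorem A.** Part (2) follows from Lemma 5. The space $\mathfrak p(\beta)$ is $\mathfrak b_0$-stable, because subtracting a positive root of degree $0$ from a root of degree $1$ cannot enlarge its support. Hence all $\mathfrak b_0$-submodules of $\mathfrak p(\beta)$ belong to $\mathrm{Ab}$.

For $u\in M$, Lemma 3 gives
$$u\perp\beta\iff\operatorname{supp}u\subset S(\beta)\iff\mathfrak a_u\subset\mathfrak p(\beta).\tag{3}$$
If $w_{\mathfrak a}=uw_\beta$ as in Proposition 4, define
$$\operatorname{tl}\mathfrak a=\mathfrak a_u.$$
Lemma 1, Proposition 4 and (3) now give part (3), and show that the rootlet map has image $R$.

For $\beta,\beta'\in R$, the space $\mathfrak a_{w_\beta}\cap\mathfrak a_{w_{\beta'}}$ lies in $\mathrm{Ab}$ and contains $L_{-\alpha}$. Its content therefore has $\alpha^\vee$-coefficient exactly $1$, so it equals $\mathfrak a_{w_\nu}$ for some $\nu\in R$. By (1), $\nu$ is the meet of $\beta$ and $\beta'$. Also by (1), every $\gamma<\nu$ in $R$ has an ascent $i$ with $s_i\gamma\le\nu$. This proves part (1).

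For part (4), put $\mathfrak c=\operatorname{tl}\mathfrak a\cap\operatorname{tl}\mathfrak a'\cap\mathfrak p(\nu)$. Let $(\gamma,\mathfrak d)$ be the pair attached to $\mathfrak a\cap\mathfrak a'\neq0$. By part (3), it is the greatest lower bound of the pairs attached to $\mathfrak a$ and $\mathfrak a'$.

The pair $(\nu,\mathfrak c)$ is a lower bound, so $\nu\le\gamma$ and $\mathfrak c\subset\mathfrak d$. Conversely $\gamma\le\beta,\beta'$, so $\gamma=\nu$. Then $\mathfrak d$ lies in $\mathfrak p(\nu)$ and in both tails. Hence $\mathfrak d=\mathfrak c$.

The first claim of part (5) is part (4) with zero tails. The condition in the second claim is necessary by part (4). It is sufficient because, for $\mathfrak c\subset\mathfrak p(\nu)\cap\mathfrak p(\beta)\cap\mathfrak p(\beta')$, the pair $(\nu,\mathfrak c)$ is the meet of $(\beta,\mathfrak c)$ and $(\beta',\mathfrak c)$. ∎

By (3) and Lemma 5, we also have
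$$\operatorname{supp}w_{\mathfrak a}=\operatorname{supp}\operatorname{rt}(\mathfrak a).\tag{4}$$

**Proof of Theorem C.** (1) By (3) and (4), a member $\mathfrak c\in\mathrm{Ab}$ lies in $\mathfrak p(\beta)$ exactly when $\operatorname{supp}\operatorname{rt}(\mathfrak c)\subset S(\beta)$. Now iterate Theorem A(3) and the content formula of Proposition 4.

(2) By (1), the sequence $(\nu_k)$ is the greatest allowed sequence below $(\beta_k)$ and $(\beta'_k)$. In particular, $\nu_{k+1}$ belongs to the displayed set. If $\gamma$ also belongs to it, then $(\nu_1,\dots,\nu_k,\gamma,0,\dots)$ is an allowed common lower bound. So $\gamma\le\nu_{k+1}$.

(3) Write $\kappa(\mathfrak a)$ for $\kappa(w_{\mathfrak a})$. The space $\mathfrak a+\mathfrak a'$ is the least upper bound of $\mathfrak a$ and $\mathfrak a'$ in $\mathrm{Ab}$. By Lemma 2,
$$\kappa(\mathfrak a+\mathfrak a')=\max(\kappa(\mathfrak a),\kappa(\mathfrak a')).$$
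Next, $\kappa(\mathfrak a\cap\mathfrak a')\le\min(\kappa(\mathfrak a),\kappa(\mathfrak a'))$. Both sides have height $\dim\mathfrak a+\dim\mathfrak a'-\dim(\mathfrak a+\mathfrak a')$, so they are equal.

Let $\sigma_k$ be the coordinates of $\mathfrak a+\mathfrak a'$. Part (1) gives $\sigma_k^\vee\ge\max(\beta_k^\vee,\beta_k'^\vee)$ for each $k$. On the other hand,
$$\sum_k\sigma_k^\vee=\max\Big(\sum_k\beta_k^\vee,\sum_k\beta_k'^\vee\Big)\le\sum_k\max(\beta_k^\vee,\beta_k'^\vee).$$
So equality holds for each $k$. The same argument, with $\min$ and reversed inequalities, applies to the intersection. ∎

**Proof of Corollary D.** A maximal member must be some $\mathfrak a_{\max}(\beta)$. The element $u$ belonging to its tail has support $S(\beta)$. A cover of $\mathfrak a_{\max}(\beta)$ must arise from Case II of Proposition 4, hence from an ascent not adjacent to $S(\beta)$.

Conversely, such an ascent $i$ gives $S(\beta)\subset S(s_i\beta)$. Then $\mathfrak a_{\max}(\beta)\subsetneq\mathfrak a_{\max}(s_i\beta)$. The dimension formula is part of Theorem A(3). ∎

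## 6. Proof of Theorem B

### Equivalence of (a), (b) and (c)

Fix $\beta,\beta'$ with meet $\nu$. By Theorem A(4),(5), each of (a) and (b) for this pair is equivalent to $\mathfrak p(\nu)\subset\mathfrak p(\beta)\cap\mathfrak p(\beta')$. This means $S(\nu)\subset S(\beta)\cap S(\beta')$. So (a) and (b) both say that $S$ is order-preserving on $R$.

By (1), it suffices to test this on single ascents. An ascent $j$ of $\beta$ does not lie in $S(\beta)$. The inclusion $S(\beta)\subset S(s_j\beta)$ therefore holds exactly when $j$ is not adjacent to $S(\beta)$. This is (c).

### The adjoint case

For $\mu\in\Phi_l^+$, the ascents of $\delta-\mu$ are the $i\neq0$ with $\langle\alpha_i,\mu^\vee\rangle=1$. For such $i$ we have $s_i\mu\in\Phi_l^+$. Conversely, if $\mu\ne\theta$, then $\langle\alpha_i,\mu^\vee\rangle=-1$ for some $i\neq0$. Then $s_i\mu>\mu$, and $i$ is an ascent of $\delta-s_i\mu$. Therefore
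$$R=\{\delta-\mu:\mu\in\Phi_l^+\}.$$

A node outside $\operatorname{supp}\mu$ is orthogonal to $\delta-\mu$ exactly when it is not adjacent to $\operatorname{supp}\mu$. Also $\alpha_0$ is long and $0\notin\operatorname{supp}\mu$. So $S(\delta-\mu)$ is the component of $0$ after deleting $\operatorname{supp}\mu$ and its neighbours from the affine diagram. This component can only grow as $\mu$ decreases. Hence $S$ is order-preserving, and (a)–(c) hold.

### Symmetric $A$

Normalise $(\alpha_i,\alpha_i)=2$ and identify roots with coroots. We show that the failure of (c) and the failure of (d) are each equivalent to:

> $(\dagger)$ Some $\beta\in R$ satisfies $(\alpha,\beta)=-1$.

*If (c) fails, then $(\dagger)$ holds.* Let $j$ be an ascent of $\beta$ adjacent to $S(\beta)$. Take a path $0=j_0,j_1,\dots,j_m=j$ with $j_0,\dots,j_{m-1}\in S(\beta)$. By Lemmas 3 and 5, it lies in the simply laced tree $\operatorname{supp}(s_j\beta)$. Thus $j_m,j_{m-1},\dots,j_1$ are successive ascents starting from $\beta$. The resulting root $\beta+\alpha_{j_m}+\dots+\alpha_{j_1}$ has inner product $-1$ with $\alpha$.

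*If $(\dagger)$ holds, then (c) fails.* Follow a chain of ascents from $\alpha$ to $\beta$. The inner product with $\alpha$ starts at $2$ and, by Lemma 3, drops by at most $1$ at each step. So it is $0$ at some $\gamma<\beta$. Then $S(\gamma)\neq\emptyset=S(\beta)$, and $S$ is not order-preserving.

*If (d) fails, then $(\dagger)$ holds.* Let $J$ be a forbidden subdiagram. Then $(\theta_J,\alpha)=1$, and $\alpha$ has coefficient $2$ in $\theta_J$. So $\theta_J-\alpha$ is a root of degree $1$ whose inner product with $\alpha$ is $-1$.

It remains to see that every root $\gamma\neq\alpha$ of $J$ of degree $1$ lies in $R$. We have $(\gamma,\gamma-\alpha)>0$, so $(\gamma,\alpha_i)=1$ for some $i\in J\setminus\{0\}$. Then $i$ is an ascent of $\gamma-\alpha_i$, and we use induction on height.

*If $(\dagger)$ holds, then (d) fails.* Choose $\beta$ minimal in $(\dagger)$, and put $\eta=s_0\beta=\beta+\alpha$. Then $(\eta,\alpha)=1$. We claim that $(\eta,\alpha_i)\le0$ for all $i\ne0$.

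Suppose $(\eta,\alpha_i)>0$ with $i\neq0$. Then
$$(\beta,\alpha_i)\ge1-(\alpha,\alpha_i)\ge1.$$
The root $-w_\beta^{-1}\alpha_i$ has degree $(\beta,\alpha_i)>0$, so it lies in $N(w_\beta)$. Hence $(\beta,\alpha_i)=1$, and therefore $(\alpha,\alpha_i)=0$. Moreover $s_iw_\beta<w_\beta$ has content $\beta-\alpha_i$. So $\beta-\alpha_i$ lies in $R$ and satisfies $(\dagger)$, contradicting minimality. This proves the claim.

Write $\eta=2\alpha+\sum_{i\ne0}n_i\alpha_i$. Then
$$2=(\eta,\eta)=2+\sum_{i\ne0}n_i(\eta,\alpha_i).$$
By the claim, $(\eta,\alpha_i)=0$ for every $i\ne0$ in the connected diagram $J=\operatorname{supp}\eta$. By the criterion used in Lemma 5, $J$ is of finite type. The root $\eta$ is dominant in $J$, so it is the highest root. It has a coefficient $2$, so $J$ is of type $D$ or $E$. Thus (d) fails. ∎

## 7. Arbitrary standard gradings

Let $\Gamma_0$ and $\Gamma_1$ be the sets of nodes of degree $0$ and $1$. For $p\in\Gamma_1$, let $\mathrm{Ab}^p$ be the poset defined by the diagram $\Gamma_0\cup\{p\}$ with distinguished node $p$.

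**Proposition 6.**

1. *$\mathrm{Ab}$ consists of the sums $\bigoplus_{p\in\Gamma_1}\mathfrak a^p$, with $\mathfrak a^p\in\mathrm{Ab}^p$, such that the supports of the rootlets $\operatorname{rt}\mathfrak a^p$ are pairwise disjoint and non-adjacent. Intersections are computed summand by summand.*
2. *The map $\mathfrak a\mapsto(\operatorname{rt}\mathfrak a^p)_p$ sends intersections to termwise meets. Its nonempty fibres are products of the intervals in Theorem A.*
3. *$\mathrm{Ab}$ is finite, and every $\mathfrak b_0$-stable abelian subspace of $L(-1)$ is finite-dimensional.*

*Proof.* By Lemma 3, a legal word is a shuffle of legal words in the alphabets $\Gamma_0\cup\{p\}$, with disjoint and non-adjacent supports. Conversely, any such shuffle is legal, and its inversion set is the union of the separate inversion sets. The summand $\mathfrak a^p$ is the part of $\mathfrak a$ whose roots involve $\alpha_p$. Together with (4) and Theorem A, this proves (1) and (2).

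We prove that $M$ is finite by induction on $|\Gamma|$. By (1), it suffices to treat one distinguished node $0$. The sequences of ascents starting from $\alpha$ are the legal words for $\Gamma\setminus\{0\}$ with degrees $\deg\alpha_i=-a_{0i}$. So $R$ is finite by induction. Each fibre is finite by Lemma 5.

Finally, every vector of $L(-1)$ generates a finite-dimensional $\mathfrak b_0$-module, since there are only finitely many positive roots of bounded height. An infinite-dimensional stable abelian subspace would therefore contain infinitely many members of $\mathrm{Ab}$. ∎

## 8. Examples and a further consequence

**The term $\mathfrak p(\nu)$ in Theorem A(4) is needed, even for abelian ideals.** Take the adjoint case of $E_6$ in Bourbaki numbering, with $\beta=\delta-\alpha_1$ and $\beta'=\delta-\alpha_6$. Then
$$S(\beta)=\{0,2,4,5,6\},\qquad S(\beta')=\{0,2,4,3,1\}.$$
Both maximal ideals have dimension $11+5=16$, and their tails meet in dimension $3$. However, $\nu=\delta-(\alpha_1+\alpha_3+\alpha_4+\alpha_5+\alpha_6)$ has $S(\nu)=\{0\}$. The intersection has Frobenius coordinates $(\nu,\alpha_0)$ and dimension $7+1=8$.

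**Theorem P(2) fails for some symmetric spaces.** The pair $(\mathfrak{so}_8,\mathfrak{so}_4\oplus\mathfrak{so}_4)$ corresponds to the central node $\alpha$ of $D_4^{(1)}$. Let $1,2,3$ be three of the leaves, and put $\beta=\alpha+\alpha_1+\alpha_2$ and $\beta'=\beta+\alpha_3$. Then $S(\beta)=\{0\}$ and $S(\beta')=\emptyset$. So
$$\mathfrak a_{\max}(\beta)\cap\mathfrak a_{\max}(\beta')=\mathfrak a_{\min}(\beta)\ne\mathfrak a_{\max}(\beta\wedge\beta').$$

**The Kostant–Peterson parameter.** In the adjoint case, the parameter $z_{\mathfrak a}$ in the coroot lattice of $\mathfrak g$ is defined by $\langle\alpha_i,z_{\mathfrak a}\rangle=\deg(w_{\mathfrak a}^{-1}\alpha_i)$ for $i\ne0$; see [P2, §1]. Write $\beta_k(\mathfrak a)=\delta-\mu_k$ for $1\le k\le d$. Theorem C(1) gives
$$z_{\mathfrak a}=\mu_1^\vee+\dots+\mu_d^\vee.$$
The $\mu_k$ are pairwise orthogonal, because $\operatorname{supp}\beta_l\subset S(\beta_k)$ for $l>k$. Hence $z_{\mathfrak a}=\mu_1^\vee$ exactly when $d=1$, that is, when $\mathfrak a$ is minimal in its fibre. This special case is [P2, Theorem 0.2].
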